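\documentclass[aip,jap,amsmath,amssymb,reprint]{revtex4-2}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Added mass and damping of a hot force microscopy cantilever: analytical theory for a flat cross section and large temperature rises}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hot cantilever vibrates in a fluid whose density and viscosity vary with the distance to its surface. The resulting load has so far been computed numerically, for a cylinder in a fluid with prescribed, linearised properties. We derive it for a flat cross section, including the periodic thermal expansion of the fluid. Our small parameter is the heat flux and not the temperature rise: for usual probes in air it stays of order 0.2 or less at any temperature. The first order is obtained exactly at every Reynolds number, and a sum rule expresses part of it through the isothermal hydrodynamic function alone. We give closed forms at low Reynolds number and, to all orders in the heat flux, at high Reynolds number. The theory yields both the frequency shift and the quality factor of the flexural modes.
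\end{abstract}

\maketitle

\section{Introduction}

The probe of an atomic force microscope is often warmer than its surroundings, by design in scanning thermal microscopy\cite{Gomes} or because it absorbs light.\cite{Aguilar} Its resonances then move. In vacuum, the softening of the material accounts for the shift up to very high temperatures.\cite{Aguilar,PottierVac} In air, the added mass and the damping due to the fluid change as well. For a uniform fluid both are given by the hydrodynamic function $\Gamma(\Rey)$ of a thin blade,\cite{Tuck,Sader,VanEysden} which depends only on the Reynolds number.

Pottier and Bellon\cite{PB} showed that the air around a heated cantilever cannot be treated as uniform. They evaluated $\Gamma$ at an effective temperature $T_0+K_r\theta$, where $T_0$ is the ambient temperature and $\theta$ the local temperature rise of the cantilever. The factor $K_r$ came from a numerical solution for a circular cylinder, with density and viscosity prescribed as linear functions of the steady temperature. This describes their measured shifts to a few percent for rises below 150~K. They suggested that the remaining error, which is larger for flatter cantilevers, comes from the cylindrical geometry. We know of no later work that removes these restrictions. Related studies concern steady motion, of hot particles in a liquid\cite{Oppenheimer} or of a hot cylinder in a gas,\cite{Hodnett} or the thermal noise of a hot sphere.\cite{Falasco}

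In this article we treat the flat geometry, allow temperature rises comparable to $T_0$, and account for the expansion of the fluid as it moves across the isotherms. We find that the hydrodynamic function of the hot cantilever is
\begin{equation}\label{main}
\Gamma_\theta=\frac{\rho_s}{\rho_0}\Big[\cM+\cM^2(\Gamma-1)+\varepsilon\cR\Big].
\end{equation}
Here $\rho_s$ and $\rho_0$ are the fluid densities at the surface and far away, and $\Gamma$ is evaluated with the surface properties. The number $\varepsilon$ is a dimensionless heat flux, $\cM$ is a ratio of Bessel functions for a gas, and $\cR$ is an explicit integral of the isothermal solution. The error is $O(\varepsilon^2)$ at any Reynolds number. At high Reynolds number $\cR=O(\Rey^{-3/4})$, and the error is only $O(\varepsilon^2\Rey^{-3/4})$. The first-order calculation starts from the reciprocal theorem, as in Ref.~\onlinecite{Oppenheimer}. The sum rule that simplifies it and the closed forms that follow are, to our knowledge, new.

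Section~\ref{sec:thermal} describes the temperature field and identifies the small parameter. Section~\ref{sec:mech} derives Eq.~\eqref{main} and its limits. Section~\ref{sec:res} applies it to the resonances, and the last section states its scope.

\section{Thermal problem: temperature field around a flat cantilever}\label{sec:thermal}

The cantilever has length $L$ along $x$, width $b\ll L$ along $y$, and negligible thickness along $z$. Its temperature $T_s=T_0+\theta(x)$ is uniform in each cross section, and it loses a power $j(x)$ per unit length to the fluid by conduction. The subscript $s$ marks fluid properties at $T_s$.

We measure $y$ and $z$ in units of $b/2$ and use the conformal coordinates
\begin{equation}
y=\cosh\xi\cos\varphi,\qquad z=\sinh\xi\sin\varphi .
\end{equation}
The blade is $\xi=0$. Far from it, the distance to the axis is $e^\xi/2$.

Let $\lambda(T)$ be the conductivity of the fluid. The Kirchhoff potential $\Phi=\int_{T_0}^T\lambda\,\dd T$ is harmonic and constant on the section. At distances small compared with the length of the cantilever, it is therefore $\Phi=\Phi_s-j\xi/2\pi$. Hence
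\begin{equation}\label{eps}
T=T_s\left[1-\varepsilon\xi+O(\varepsilon^2)\right],\qquad
\varepsilon=\frac{j}{2\pi\lambda_sT_s}.
\end{equation}
The ambient temperature is reached at $\xi=\Lambda=2\pi\Phi_s/j$, and we take $T=T_0$ beyond. The heat loss law that Ref.~\onlinecite{PB} validated by simulation and experiment is equivalent to $\Lambda=\ln(1+4x/b)$. Any other estimate of $j$ can be used instead.

For a gas with $\lambda\propto T^m$ ($m\approx0.8$ for air),
\begin{equation}\label{profile}
\begin{gathered}
T=T_s\left[1-(1+m)\varepsilon\xi\right]^{1/(1+m)},\\
\varepsilon=\frac{1-(T_0/T_s)^{1+m}}{(1+m)\Lambda}<\frac{1}{(1+m)\Lambda}.
\end{gathered}
\end{equation}
The last bound does not depend on the temperature. For the three cantilevers of Ref.~\onlinecite{PB}, $\Lambda=4.2$, $3.6$ and $3.2$ at the free end. Thus $\varepsilon<0.18$ there, and $\varepsilon<0.23$ over their whole outer half. Expanding in $\varepsilon$ about the \emph{surface} state is therefore legitimate even when $\theta>T_0$.

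The flow decays as the inverse square of the distance once outside both $b$ and the viscous length $\delta=(2\eta/\rho\omega)^{1/2}$, where $\eta$ is the viscosity. The region $\xi>\Lambda$ then has a relative weight of order $\max(b,\delta)^2/x^2$. We neglect such terms, together with the other three-dimensional effects omitted in Sader's model.\cite{Sader}

\section{Mechanical problem: hydrodynamic function of a hot cantilever}\label{sec:mech}

\subsection{Equations of the flow}

A section moves along $z$ with a small displacement $we^{-i\omega t}$ and velocity $U=-i\omega w$. We write the force per unit length exerted on it as $\mu\omega^2\Gamma_\theta w$, with $\mu=\pi\rho_0b^2/4$. The real part $\Gamma_{\theta,r}$ gives the added mass and the imaginary part $\Gamma_{\theta,i}$ the damping.

The fluid obeys the Navier--Stokes--Fourier equations at low Mach number, without gravity, so that its properties depend on $T$ only. We scale $T$, $\rho$, $\eta$, $\lambda$ and the specific heat $c_p$ by their surface values, velocities by $U$, and stresses by $2\eta_sU/b$. The parameters are
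\begin{equation}
\begin{gathered}
k^2=-i\,\Rey=-i\frac{\rho_s\omega b^2}{4\eta_s},\qquad k_T^2=\Pra\,k^2,\\
A=-\frac{\dd\ln\rho}{\dd\ln T}\Big|_s,\qquad B=\frac{\dd\ln\eta}{\dd\ln T}\Big|_s ,
\end{gathered}
\end{equation}
where $\Pra$ is the Prandtl number at $T_s$ and $k$ has a positive real part. For air, $A=1$, $B\approx0.75$ and $\Pra\approx0.7$.

We use coordinates attached to the section. Let $\bu$ be the fluid velocity in the laboratory, $\bv=\bu-\mathbf e_z$ its velocity relative to the blade, and $\vartheta$ the oscillating temperature in units of $2T_sw/b$. The linearised balances of momentum, energy and mass are
\begin{subequations}\label{NSF}
\begin{gather}
k^2\rho\,\bu=\nabla\cdot\sigma,\qquad \sigma=-p\,\mathbb{I}+2\eta\,e,\label{mom}\\
k_T^2\rho c_p\,(\vartheta+\bv\cdot\nabla T)=\nabla^2(\lambda\vartheta),\label{ener}\\
\nabla\cdot\bu=\alpha\,(\vartheta+\bv\cdot\nabla T).\label{mass}
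\end{gather}
\end{subequations}
Here $e$ is the strain rate, $\alpha=-\dd\ln\rho/\dd T$, and the bulk viscous stress is absorbed in $p$.

On the blade, $\bu=\mathbf e_z$ and $\vartheta=0$. The second condition holds because the oscillating heat flux is odd in $z$, and crosses the thin solid with negligible resistance. All perturbations decay at infinity. The dissipation is finite, so that stresses grow at most as $d^{-1/2}$ at a distance $d$ from an edge. Neither the edges nor infinity then contribute to the integrations by parts below.

Let $Z$ be the force per unit length applied to the fluid, in units of $\eta_sU$. Then
\begin{equation}
\Gamma_\theta=\frac{\rho_s}{\rho_0}\,\frac{Z}{\pi k^2}.
\end{equation}
For $\varepsilon=0$ we recover the isothermal flow $(\bu_0,p_0,e_0)$, with $Z_0=\pi k^2\Gamma$. Unlabelled integrals run over the fluid in the $(y,z)$ plane, and products involve no complex conjugation.

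\subsection{First order in the heat flux}

We multiply Eq.~\eqref{mom} by $\bu_0$, and its isothermal version by $\bu$. Both velocities equal $\mathbf e_z$ on the blade, so that
\begin{align*}
Z&=\int k^2\rho\,\bu\cdot\bu_0+2\eta\,e:e_0,\\
Z_0&=\int k^2\bu\cdot\bu_0+2e:e_0-p_0\nabla\cdot\bu .
\end{align*}
At first order, $\rho=1+A\varepsilon\xi$ and $\eta=1-B\varepsilon\xi$. With $\vartheta=\varepsilon\tau$, Eqs.~\eqref{ener} and \eqref{mass} give $\nabla\cdot\bu=A\varepsilon D$, where
\begin{equation}
D=\tau-\bv_0\cdot\nabla\xi=\nabla^2\tau/k_T^2 .
\end{equation}

We need not solve for $\tau$. Let $\chi$ be the decaying solution of $\nabla^2\chi=k_T^2\chi$ for which $p_0-\chi$ is bounded and vanishes on the blade. Since $p_0$ is harmonic and $\tau$ vanishes on the blade, Green's identity gives
\[
\int(p_0-\chi)D=k_T^{-2}\int\tau\,\nabla^2(p_0-\chi)=-\int\chi\tau .
\]
Therefore $\int p_0D=-\int\chi\,\bv_0\cdot\nabla\xi$. Subtracting $Z_0$ from $Z$, we obtain
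\begin{equation}\label{first}
\begin{gathered}
\frac{Z}{\pi k^2}=\Gamma+\varepsilon H+O(\varepsilon^2),\\
H=AH_\rho-BH_\eta+AH_\alpha ,
\end{gathered}
\end{equation}
with
\begin{subequations}\label{H}
\begin{align}
H_\rho&=\frac1\pi\int\xi\;\bu_0\cdot\bu_0,\\
H_\eta&=\frac{2}{\pi k^2}\int\xi\;e_0:e_0,\\
H_\alpha&=-\frac{1}{\pi k^2}\int\chi\;\bv_0\cdot\nabla\xi .
\end{align}
\end{subequations}
These terms come from the density gradient, the viscosity gradient and the thermal expansion. The second is a dissipation-weighted average of the kind used for hot Brownian motion.\cite{Falasco} The third is of the same order in $\varepsilon$ as the other two, but it cannot be obtained from prescribed fluid properties without the energy equation.

\subsection{A sum rule}

The sum $H_\rho+H_\eta$ can be found without knowing the flow. We introduce the stream function, $\bu_0=(-\partial_z\psi,\partial_y\psi)$, with $\psi=y$ on the blade, and the vorticity $\Omega=\nabla^2\psi$. The momentum equation states that $\psi_p=\psi-\Omega/k^2$ is harmonic and conjugate to the pressure. In particular,
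\begin{equation}\label{CR}
\partial_\varphi p_0=-k^2\partial_\xi\psi_p .
\end{equation}

Let $\Pi(\xi)$ be the integral of $k^2\bu_0\cdot\bu_0+2e_0:e_0$ over the exterior of the ellipse $\xi$. Exchanging the order of integration gives
\[
\pi k^2(H_\rho+H_\eta)=\int_0^\infty\Pi\,\dd\xi .
\]
By the divergence theorem, $\Pi=-\oint\bu_0\cdot\sigma_0\cdot\mathbf n\,\dd s$, where $\mathbf n$ points towards increasing $\xi$. In two dimensions,
\[
2e_0\cdot\bu_0=\nabla(\bu_0\cdot\bu_0)-\Omega\nabla\psi ,
\]
and on the ellipse $\bu_0\cdot\mathbf n\,\dd s=-\partial_\varphi\psi\,\dd\varphi$. Thus
\[
\Pi=\oint\left[-p_0\,\partial_\varphi\psi+\Omega\,\partial_\xi\psi-\partial_\xi(\bu_0\cdot\bu_0)\right]\dd\varphi .
\]
We integrate the first term by parts, use Eq.~\eqref{CR}, and substitute $\Omega=k^2(\psi-\psi_p)$. The result is a total derivative:
\begin{equation}\label{Pi}
\Pi=-\frac{\dd}{\dd\xi}\oint\left[\bu_0\cdot\bu_0+k^2\left(\psi_p\psi-\tfrac12\psi^2\right)\right]\dd\varphi .
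\end{equation}

The bracket vanishes at infinity, so only its limit at $\xi=0$ is needed. There, $\bu_0\cdot\bu_0\to1$ and $\psi=\cos\varphi+O(\xi)$. The edge singularities give at most $\oint|\psi_p|\,\dd\varphi=O(\ln\xi^{-1})$, so we may replace $\psi$ by $\cos\varphi$. Only the first Fourier harmonic of $\psi_p$ then contributes. This harmonic is the dipole created at large distance by the force $Z_0$, namely $Z_0\cos\varphi/(\pi k^2e^\xi)=\Gamma e^{-\xi}\cos\varphi$. We conclude that, at every Reynolds number,
\begin{equation}\label{sum}
H_\rho+H_\eta=\Gamma-\frac12+\frac{2}{k^2}.
\end{equation}
Equation~\eqref{first} becomes
\begin{equation}\label{R}
\begin{gathered}
H=A\left(\Gamma-\tfrac12\right)+\cR,\\
\cR=\frac{2A}{k^2}-(A+B)H_\eta+AH_\alpha .
\end{gathered}
\end{equation}
Appendix~\ref{app:int} gives $\cR$ as double integrals of the known isothermal solution.

The same argument applies to an elliptic section of thickness-to-width ratio $\beta$, with $\xi=0$ on its surface. The distance to the axis is now $(1+\beta)e^\xi/2$. The displaced fluid adds $\pi k^2\beta$ to the force that sets the dipole. In Eq.~\eqref{sum}, $\Gamma$ is therefore replaced by $(\Gamma+\beta)/(1+\beta)$. For a circular cylinder,
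\begin{equation}\label{cyl}
H_\rho+H_\eta=\frac{\Gamma}{2}+\frac{2}{k^2}.
\end{equation}
This provides a check. Up to terms in $k^{-3}$, Stokes' solution gives $\Gamma=1+4/k+2/k^2$, and direct integration gives $H_\rho=1/2+2/k$ and $H_\eta=3/k^2$, in agreement with Eq.~\eqref{cyl}.

\subsection{High Reynolds number, arbitrary heat flux}

\subsubsection{Inviscid added mass}

Without viscosity or heat diffusion during a cycle, the flow $(\bu_e,p_e)$ is solenoidal and obeys $k^2\rho\,\bu_e=-\nabla p_e$. Its stream function solves $\nabla\cdot(\rho\nabla\psi_e)=0$, with $\psi_e=\cos\varphi$ on the blade. This equation is conformally invariant and $\rho$ depends on $\xi$ only. Hence $\psi_e=g(\xi)\cos\varphi$, with
\begin{equation}\label{ode}
(\rho g')'=\rho g,\qquad g(0)=1,\qquad g(\infty)=0 .
\end{equation}
The force is $k^2\int\rho\,\bu_e\cdot\bu_e=\pi k^2\cM$, where
\begin{equation}\label{M}
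\cM=\int_0^\infty\rho\,(g'^2+g^2)\,\dd\xi=-g'(0).
\end{equation}

The solution of Eq.~\eqref{ode} minimises this integral, so the trial function $e^{-\xi}$ gives an upper bound. The conjugate function $-\rho g'/\cM$ solves the same problem with $1/\rho$ in place of $\rho$, and has initial slope $-1/\cM$. For any equation of state, we thus have
\begin{equation}\label{bounds}
\frac{1}{\langle1/\rho\rangle}\le\cM\le\langle\rho\rangle,\qquad
\langle f\rangle=2\int_0^\infty f\,e^{-2\xi}\,\dd\xi .
\end{equation}
Both bounds equal $1+A\varepsilon/2+O(\varepsilon^2)$.

For an ideal gas with the profile \eqref{profile}, we set
\[
t_s=\frac{1}{(1+m)\varepsilon},\qquad t=t_s-\xi,\qquad\nu=\frac{2+m}{2+2m}.
\]
Then $\rho=(t/t_s)^{1-2\nu}$, and $g\propto t^\nu[I_\nu(t)+CK_\nu(t)]$ in terms of modified Bessel functions. Matching to $g\propto e^{-\xi}$ at $t_0=t_s-\Lambda$ gives
\begin{equation}\label{bessel}
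\begin{gathered}
\cM=\frac{I_{\nu-1}(t_s)-CK_{\nu-1}(t_s)}{I_\nu(t_s)+CK_\nu(t_s)},\\
C=\frac{I_{\nu-1}(t_0)-I_\nu(t_0)}{K_{\nu-1}(t_0)+K_\nu(t_0)} .
\end{gathered}
\end{equation}
Neglecting terms in $e^{-2\Lambda}$, this expands as
\[
\cM=1+\frac{\varepsilon}{2}+\frac{3+2m}{8}\,\varepsilon^2+\dots
\]

\subsubsection{Viscous correction}

We now write the full flow as $\bu=\bu_e+\bu'$, where $\bu'$ has no normal component on the blade. Multiplying Eq.~\eqref{mom} by $\bu$, and using $k^2\int\rho\,\bu_e\cdot\bu'=\int p_e\nabla\cdot\bu$, we get the exact relation
\begin{multline}\label{split}
Z=\pi k^2\cM+\int\left(k^2\rho\,\bu'\cdot\bu'+2\eta\,e:e\right)\\
+\int(2p_e-p)\,\nabla\cdot\bu .
\end{multline}
For $\varepsilon=0$, the first integral is $\pi k^2(\Gamma-1)$ and the second vanishes.

For $|k|\gg1$ at fixed $\Pra$, we evaluate the integrals by matched asymptotics. The first is dominated by the Stokes layers on the faces, of thickness $1/|k|$, and by two edge zones of the same size.\cite{Atkinson} These regions are driven by the inviscid flow relative to the blade,
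\begin{equation}
\psi_e-y=-\cM\,\xi\cos\varphi\,\left[1+O(\varepsilon\xi)+O(\xi^2)\right],
\end{equation}
where the last term is also present without heating. The slip velocity and the edge singularities are thus both $\cM$ times their isothermal values. Moreover, the fluid in these regions has its surface properties up to $O(\varepsilon\xi)$. By linearity, $\bu'$ and $e$ are $\cM$ times the isothermal fields, and the first integral is $\pi k^2\cM^2(\Gamma-1)$.

To find the error, we weight the first integrand by $\varepsilon\xi$ and add the second integral. For the latter, $p\sim k^2d^{1/2}$. Equations~\eqref{ener} and \eqref{mass} give $\nabla\cdot\bu\sim\varepsilon\,\bv\cdot\nabla\xi$ in the viscous regions, and $(|k|d)^{2}$ times less than this outside them. There are three regions to consider.
\begin{itemize}
\item In the edge zones, of area $|k|^{-2}$, we have $u'\sim|k|^{1/2}$, $\xi\sim|k|^{-1/2}$ and $\bv\cdot\nabla\xi\sim|k|$. Both errors are $O(\varepsilon|k|^{1/2})$.
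\item In the Stokes layers, at $d\gg1/|k|$, we have $u'\sim d^{-1/2}$, $\xi\sim|k|^{-1}d^{-1/2}$ and $\bv\cdot\nabla\xi\sim|k|^{-1}d^{-2}$. Both errors are $O(\varepsilon d^{-3/2})$ per unit of $d$.
\item In the outer flow, we have $ku'\sim e\sim d^{-3/2}$, $\xi\sim d^{1/2}$ and $\bv\cdot\nabla\xi\sim d^{-1}$. Both errors are again $O(\varepsilon d^{-3/2})$ per unit of $d$.
\end{itemize}
The last two contributions are dominated by $d\sim1/|k|$, so they are also $O(\varepsilon|k|^{1/2})$. Dividing by $\pi k^2$, we obtain
\begin{equation}\label{high}
\frac{Z}{\pi k^2}=\cM+\cM^2(\Gamma-1)+O(\varepsilon\,\Rey^{-3/4}).
\end{equation}

At first order, $\cM+\cM^2(\Gamma-1)=\Gamma+A\varepsilon(\Gamma-\frac12)$. This is precisely the term isolated in Eq.~\eqref{R} by the sum rule, which was derived independently. The error in Eq.~\eqref{high} therefore starts with $\varepsilon\cR$, and $\cR=O(\Rey^{-3/4})$. Adding this term gives Eq.~\eqref{main}. That formula agrees with Eq.~\eqref{first} at every Reynolds number, and leaves an error $O(\varepsilon^2\Rey^{-3/4})$ when $\Rey$ is large.

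\subsection{Low Reynolds number}

When $|k|\ll1$, the isothermal result is $\Gamma=4/(k^2\ell)$. Here $\ell=\ln(4/k)-\gamma_E-\frac12$, and $\gamma_E$ is Euler's constant. Appendix~\ref{app:low} evaluates Eqs.~\eqref{H} to all orders in $1/\ell$:
\begin{subequations}\label{low}
\begin{align}
k^2H_\rho&=\frac2\ell+\frac{\pi^2/6-1}{\ell^2},\label{lowa}\\
k^2H_\eta&=2+\frac2\ell-\frac{\pi^2/6-1}{\ell^2},\label{lowb}\\
k^2H_\alpha&=1-\frac{1+\ln\Pra}{\ell}+\frac{c}{\ell^2},\label{lowc}
\end{align}
\end{subequations}
where, with $\Li$ the dilogarithm,
\begin{equation}\label{c}
c=\frac14+\frac{\pi^2\Pra}{12}-\frac{\Li(1-\Pra)+\Pra\,\Li(1-1/\Pra)}{2}.
\end{equation}
The omitted terms vanish as a power of $k$. In this limit the expansion in $\varepsilon$ requires $\varepsilon|\ell|\ll1$.

\section{Frequency shift and quality factor}\label{sec:res}

Projecting the beam equation on the normalised modes $\phi_n(X)$, with $X=x/L$, gives as usual\cite{PB}
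\begin{subequations}\label{modes}
\begin{align}
\omega_n^2&=\frac{\int_0^1EI\,\phi_n''^2\,\dd X}{L^4\int_0^1(\mu_c+\mu\Gamma_{\theta,r})\,\phi_n^2\,\dd X},\\
Q_n&=\frac{\int_0^1(\mu_c+\mu\Gamma_{\theta,r})\,\phi_n^2\,\dd X}{\mu\int_0^1\Gamma_{\theta,i}\,\phi_n^2\,\dd X}.
\end{align}
\end{subequations}
Here $EI$ and $\mu_c$ are the local rigidity and mass per unit length. In each section, $\Gamma_\theta$ follows from $\theta(x)$ and $j(x)$ through Eq.~\eqref{main}, with no adjustable parameter.

As an example, take $\Lambda=3.6$ and $T_s=2T_0$ in air. Then $\varepsilon=0.11$ and $\cM=1.06$. Compared with a uniform gas at $T_s$, the inviscid added mass is 6\% larger. At high Reynolds number, the viscous part of the load is 13\% larger.

\subsection{Small temperature rise}

For $\theta\ll T_0$ we have $\varepsilon=\theta/(\Lambda T_0)$, and the load changes by
\begin{equation}
\Delta\Gamma_\theta=\frac{\theta}{T_0}\left(\frac H\Lambda-S\right),\quad
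S=A\Gamma+(A+B)\,\Rey\frac{\dd\Gamma}{\dd\Rey}.
\end{equation}
The term $S$ alone describes a uniform fluid at $T_s$. The factors $K_r$ and $K_i$ that define the effective temperatures of Ref.~\onlinecite{PB} are therefore
\begin{equation}\label{K}
K_r=1-\frac{H_r}{\Lambda S_r},\qquad K_i=1-\frac{H_i}{\Lambda S_i}.
\end{equation}

\subsection{Comparison with the cylinder model}

First, the shape matters. At high Reynolds number, Eqs.~\eqref{R} and \eqref{cyl} give
\[
\frac HA\simeq\frac12+(\Gamma-1)\qquad\text{and}\qquad
\frac HA\simeq\frac12+\frac{\Gamma-1}{2}
\]
for the blade and the cylinder respectively. For a given heat flux, the viscous part of the load is thus twice as sensitive to the gradient on a blade. On the other hand, a cylinder of diameter $b$ has a value of $\Lambda$ smaller by about $\ln2$, and so loses more heat. The two differences have opposite effects on $K_r$, which may explain the success of the cylinder model at moderate heating.

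Second, the damping need not correspond to any temperature present in the fluid. As $\Rey\to\infty$, $\Gamma_i$ varies as $\Rey^{-1/2}$ up to a logarithm. Then $S_i\simeq(A-B)\Gamma_i/2$ and $H_i\simeq A\Gamma_i$, so that
\begin{equation}
K_r\to1-\frac{1}{2\Lambda},\qquad K_i\to1-\frac{2A}{(A-B)\Lambda}.
\end{equation}
In air the second limit is about $1-8/\Lambda$, which is negative for usual probes. In this limit, uniformly warmer air damps the cantilever less, whereas heating the cantilever damps it more. The reason is that the light gas next to the faces slips faster. The limit is approached only logarithmically, so Eq.~\eqref{K} should be used at finite $\Rey$.

Third, thermal expansion is a leading effect at low Reynolds number. Equations~\eqref{low} give $k^2H\to A-2B$, or about $-0.5$ in air. A solenoidal flow with the same density and viscosity fields would give $-2B\approx-1.5$, three times too much.

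\section{Conclusion}

We have obtained the hydrodynamic load on a hot, flat cantilever from the coupled equations for momentum, mass and energy. Equation~\eqref{main} applies to the blade itself, includes thermal expansion, and gives the damping as well as the added mass. It is not restricted to small temperature rises, because the heat flux parameter of a gas remains bounded.

The first-order coefficient \eqref{first}, the sum rule \eqref{sum} and the inviscid result \eqref{bessel} are exact within the two-dimensional model. Equations~\eqref{high} and \eqref{low} are matched asymptotic expansions. For Reynolds numbers of order 1 to 10, typical of the first mode, $\cR$ should be kept and computed from Appendix~\ref{app:int}. We have not evaluated these integrals numerically, nor compared the theory with measurements. The open data of Ref.~\onlinecite{PB} would allow such a test. Three-dimensional flow near the free end or for high modes, and the presence of a sample, lie outside the present model.

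\appendix

\section{Integrals for any Reynolds number}\label{app:int}

Let $F(\kappa)$ be the Fourier transform along $y$ of the isothermal force density on the blade. Define $q=(\kappa^2+k^2)^{1/2}$ and $q_T=(\kappa^2+k_T^2)^{1/2}$. For $z>0$, the transforms of the fields are
\begin{gather*}
\hat\psi=\frac{i\kappa F}{2k^2}\left(\frac{e^{-qz}}{q}-\frac{e^{-|\kappa|z}}{|\kappa|}\right),\qquad
\hat\Omega=\frac{i\kappa F}{2q}e^{-qz},\\
\hat p_0=\tfrac12Fe^{-|\kappa|z},\qquad\hat\chi=\tfrac12Fe^{-q_Tz}.
\end{gather*}
The fields $\psi$ and $\Omega$ are even in $z$, while $p_0$ and $\chi$ are odd. Expanding the force density in Chebyshev polynomials, as in Ref.~\onlinecite{VanEysden}, gives $F=\sum_{l\ge0}f_lJ_{2l}(\kappa)$. The condition $u_{0,z}=1$ on the blade becomes
\begin{equation}
\sum_{l\ge0}\frac{f_l}{2\pi}\int_0^\infty\frac{\kappa\,J_{2l}J_{2l'}}{q(q+\kappa)}\,\dd\kappa=\delta_{l'0},
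\end{equation}
and $Z_0=f_0$.

Two integrations by parts, with $\oint\psi^2\dd\varphi=\pi$ on the blade, give
\begin{equation}\label{Hrho}
H_\rho=\frac12-\frac1\pi\int\xi\,\psi\,\Omega .
\end{equation}
In this expression and in $H_\alpha$, we insert
\[
\xi=\int_0^\infty J_0(\kappa)\left(1-e^{-\kappa|z|}\cos\kappa y\right)\frac{\dd\kappa}{\kappa}.
\]
The integrals over $y$ are convolutions, and those over $z$ are elementary. For $H_\alpha$ we use the fact that $\int\chi\,(v_{0,y}\sin\kappa y+v_{0,z}\cos\kappa y)\,\dd y$ is, by parity, the transform of $\chi\,(v_{0,z}+iv_{0,y})$. The results are
\begin{subequations}
\begin{align}
H_\rho&=\frac12+\frac1\pi\int_0^\infty J_0(\kappa)\,\frac{N_\rho(\kappa)-N_\rho(0)}{\kappa}\,\dd\kappa,\\
H_\alpha&=\frac1{\pi k^2}\int_0^\infty J_0(\kappa)\left[\frac{F(\kappa)}{\kappa+q_T}-N_\alpha(\kappa)\right]\dd\kappa .
\end{align}
\end{subequations}
With subscripts 1 and 2 for quantities taken at $\kappa_1$ and $\kappa_2=\kappa-\kappa_1$,
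\begin{align*}
N_\rho=\int_{-\infty}^{\infty}\frac{\kappa_1\kappa_2F_1F_2}{4\pi k^2q_2}
\bigg[&\frac{1}{|\kappa_1|(\kappa+|\kappa_1|+q_2)}\\
&-\frac{1}{q_1(\kappa+q_1+q_2)}\bigg]\dd\kappa_1,\\
N_\alpha=\int_{-\infty}^{\infty}\frac{\kappa_1F_1F_2}{4\pi k^2}
\bigg[&\frac{1+\mathrm{sgn}\,\kappa_1}{\kappa+|\kappa_1|+q_{T2}}\\
&-\frac{1+\kappa_1/q_1}{\kappa+q_1+q_{T2}}\bigg]\dd\kappa_1 .
\end{align*}
The sum rule \eqref{sum} then gives $H_\eta$, and Eq.~\eqref{R} gives $\cR$.

\section{Low Reynolds number limit}\label{app:low}

We take $k$ real and continue the result analytically. Near the blade, the flow is the steady Stokes solution:\cite{Berry}
\begin{gather*}
\psi-y=-\frac{Z_0}{4\pi}(\xi\cosh\xi-\sinh\xi)\cos\varphi,\\
\chi\simeq p_0=\frac{Z_0}{2\pi}\frac{\cosh\xi\,\sin\varphi}{\sinh^2\xi+\sin^2\varphi}.
\end{gather*}
Far from it, the flow is that of a line force. With $s=ke^\xi/2$ and $\varsigma=\sqrt{\Pra}$,
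\begin{gather*}
\psi=\frac{Z_0}{2\pi k}\left[\frac1s-K_1(s)\right]\cos\varphi,\\
\Omega=-\frac{Z_0k}{2\pi}K_1(s)\cos\varphi,\qquad
\chi=\frac{Z_0k\varsigma}{2\pi}K_1(\varsigma s)\sin\varphi .
\end{gather*}
Matching the two stream functions gives $Z_0=4\pi/\ell$.

Only the outer region contributes to $k^2H_\rho$. Equation~\eqref{Hrho} becomes
\[
k^2H_\rho=\frac{4}{\ell^2}\int_0^\infty\ln\frac{2s}{k}\,\left(K_1-sK_1^2\right)\dd s .
\]
The standard Mellin transforms of $K_1$ and $K_1^2$ give, for small $a$,
\begin{multline*}
\int_0^\infty s^a\left(K_1-sK_1^2\right)\dd s\\
=\frac12+\frac a2\left(\ln2-\gamma_E-1+\frac{\pi^2}{12}\right)+O(a^2).
\end{multline*}
Equation~\eqref{lowa} follows, and the sum rule gives Eq.~\eqref{lowb}.

For the expansion term, we write
\[
\pi k^2H_\alpha=\iint\chi\,\partial_\varphi(\psi-y)\,\dd\xi\,\dd\varphi .
\]
We split the integral at $\xi_1\gg1$, chosen such that $s_1=ke^{\xi_1}/2\ll1$, and set $\ell_1=-\ln(s_1/2)-\gamma_E=\ell+\frac12-\xi_1$. Since
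\[
\oint\frac{\sin^2\varphi\;\dd\varphi}{\sinh^2\xi+\sin^2\varphi}=\frac{2\pi e^{-\xi}}{\cosh\xi},
\]
the inner contribution to $k^2H_\alpha$ is
\begin{multline}\label{inner}
\frac4{\ell^2}\int_0^{\xi_1}(\xi\cosh\xi-\sinh\xi)\,e^{-\xi}\,\dd\xi\\
\simeq\frac2{\ell^2}\left(\frac{\xi_1^2}{2}-\xi_1+\frac34\right).
\end{multline}

Using $s^{-2}-K_1(s)/s=\int_0^1aK_0(as)\,\dd a$, we find that the outer contribution is
\begin{equation}\label{outer}
\frac2{\ell^2}\left[\ell\,(\ell_1-\ln\varsigma)-\int_0^12a\,W(a)\,\dd a\right],
\end{equation}
where $W(a)=\int_{s_1}^\infty\varsigma K_1(\varsigma s)K_0(as)\,\dd s$. At $a=\varsigma$, $W=\frac12K_0^2(\varsigma s_1)$. Its derivative is a Lommel integral, which for small $s_1$ is
\[
W'(a)=-\frac{\varsigma^2(\ell_1-\ln\varsigma)-a^2(\ell_1-\ln a)}{a\,(\varsigma^2-a^2)} .
\]
Hence $W=\frac12(\ell_1-\ln a)^2+\frac14\Li(1-\Pra/a^2)$. One integration by parts then gives
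\[
\int_0^12a\,W\,\dd a=\frac{\ell_1^2+\ell_1}{2}+\frac38-\frac c2 ,
\]
with $c$ defined in Eq.~\eqref{c}. In the sum of Eqs.~\eqref{inner} and \eqref{outer}, $\xi_1$ cancels and Eq.~\eqref{lowc} remains.

\end{document}
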